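# The exact number of measurements for compressed sensing with generative models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of measurements needed to recover a signal from a generative model was known up to constant factors for Lipschitz generators, and up to a logarithmic factor for ReLU networks. We determine it up to a factor $1+o(1)$. For squared error $\rho$ times the noise level, the threshold is $2H/\log(1+\rho)$. Here $H=k\log(Lr/\sqrt\alpha)$ for Lipschitz generators, and $H=kd\log(ew/k)$ for ReLU networks of width $w\gg H$. The lower bound holds for all measurement matrices, and random Gaussian matrices attain it. For $\ell_2/\ell_2$ recovery with approximation factor $C$, the threshold is $H/\log C$. We also remove the logarithmic gap for ReLU networks at every depth.

## 1. Setting and results

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. A generator $G$ maps a subset of $\mathbb R^k$ to $\mathbb R^n$. A *scheme* consists of a random matrix $A\in\mathbb R^{m\times n}$ and a decoder $\hat x(A,y)$. Both may depend on $G$, and they may share randomness. We study the two standard recovery criteria.

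**(N) Noisy recovery [LS].** We observe $y=Ax+\sqrt{\alpha/m}\,Z$, where $Z\sim N(0,I_m)$ and $\|A\|_F^2=C_An$. We require
$$\sup_{x\in\operatorname{Range}G}\mathbb E\|\hat x-x\|^2\le C_1\alpha .$$
Put $\rho=C_1C_A$ and $\nu=\sqrt\alpha$.

**(R) Recovery with representation error [BJPD, KKP].** We observe $y=Ax$, with $A$ unrestricted. For every $x\in\mathbb R^n$ we require
$$\mathbb P\big(\|\hat x-x\|\le C\operatorname{dist}(x,\operatorname{Range}G)+\delta\big)\ge 3/4 .$$
Here $C>1$. Put $\rho=C^2-1$ and $\nu=\delta$.

We consider three classes of generators.

| Class | $H$ | Asymptotic regime |
|---|---|---|
| $L$-Lipschitz on the ball of radius $r$ | $k\log(Lr/\nu)$ | $Lr/\nu\to\infty$ |
| $L$-Lipschitz on $[-r,r]^k$ | $k\log(Lr\sqrt k/\nu)$ | $Lr\sqrt k/\nu\to\infty$ |
| ReLU networks on $\mathbb R^k$ with $d\ge1$ hidden layers of width at most $w$, and affine output | $kd\log(ew/k)$ | $w/H\to\infty$ |

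In the ReLU class we assume $w\ge k$ and allow $\delta=0$. In every regime $k/H\to0$. The parameters $k$ and $d$ may be bounded or unbounded.

### Best previous results

- Bora, Jalal, Price and Dimakis [BJPD] showed that $O(H)$ Gaussian measurements suffice for Lipschitz generators and $O(kd\log w)$ suffice for ReLU networks, with $C=6$. Sharper counts of linear pieces give $O(H)$ for ReLU networks too [NP, SPY].
- Liu and Scarlett [LS] proved $m=\Omega(H)$ for (N) in the Lipschitz classes. Their proof gives $m\ge(1-o(1))H/(64\rho)$. For ReLU networks they proved $\Omega(kd\log w/\log n)$, and $\Omega(kd\log w)$ in some regimes.
- Kamath, Karmalkar and Price [KKP] proved $m=\Omega(\min\{H,n\})$ for (R) with Lipschitz generators.
- Jalal, Karmalkar, Dimakis and Price [JKDP] gave upper and lower bounds for general priors through covering numbers. These lose constant factors in both $m$ and the error.

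A sharp threshold of the form entropy/capacity is known for one specific prior, binary sparse vectors, under Gaussian design [RXZ]. I know of no sharp threshold for the classes above.

### New results

Put
$$m_*=\frac{2H}{\log(1+\rho)} .$$

**Theorem 1 (exact threshold).** Fix a criterion and its constants ($C_1,C_A$, or $C$). Fix a class and $\epsilon\in(0,1)$. Along any sequence of parameters in the stated regime, the following eventually hold.

(a) The class contains a generator, with $n=\Theta(H)$, for which no scheme with $m\le(1-\epsilon)m_*$ meets the criterion.

(b) For every generator in the class, with any $n$, and every $m\ge(1+\epsilon)m_*$, a scheme with a normalized Gaussian matrix meets the criterion.

Part (a) improves the main lower bound of [LS] by the factor $128\rho/\log(1+\rho)$. Part (b) shows that no further improvement is possible. It follows from an oracle inequality for unions of affine subspaces, which we call *flats*.

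**Theorem 2.** For all $h\ge0$ and $\gamma>0$ there is $\kappa>0$ with the following property. Let $T\subset\mathbb R^n$ be a union of $N\le e^{hm}$ flats of dimension at most $k$, where $k+1\le\kappa m$. Let $A$ have independent $N(0,1/m)$ entries, and let $y=Ax+\sqrt{\alpha/m}\,Z$. Then one estimator satisfies, for all $x\in\mathbb R^n$ and $\alpha\ge0$,
$$\mathbb E\big(\|\hat x-x\|^2+\alpha-e^{2h}s^2\big)_+\le\gamma s^2,\qquad s^2:=\alpha+\operatorname{dist}(x,T)^2 .$$

The next result is non-asymptotic and prescribes the output dimension. It removes the $\log n$ gap of [LS].

**Theorem 3.** Let $k,n\le w$ and $d\ge1$. Consider the least $m$ for which every ReLU network with these parameters admits a scheme for (N). It is
$$\Theta\big(\min\{n,\ kd\log(ew/k)\}\big),$$
with constants depending only on $\rho$.

The lower bounds cover deterministic matrices. Theorem 1(b) uses a random matrix, which is the "for-each" setting of [BJPD], [KKP] and [LS, Remark 1]. At high accuracy, randomness is unnecessary.

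**Theorem 4.** For each $\epsilon>0$ there is $\rho_0>0$ such that the following holds for fixed $\rho\le\rho_0$. In the setting of Theorem 1, every generator eventually admits a scheme for (N) whose matrix is deterministic and has $\lceil(1+\epsilon)m_*\rceil$ rows.

I do not determine the exact constant for deterministic matrices at a fixed $\rho$. The decoders below are not computationally efficient.

In (N), rescaling $A$ and $\alpha$ lets us assume $C_A=1$ and $C_1=\rho$. This changes $H$ by at most a factor $1+o(1)$. We make this assumption from now on.

## 2. The upper bound

The idea is that a few samples from the running posterior span a subspace that passes close to the signal. The mixture-likelihood bound in the proof is standard for exponential weights (see [YB]). The relation between estimation error and information gained per measurement is motivated by [RP, RXZ].

### 2.1 The span of posterior samples

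Let $g_1,\dots,g_\ell$ be independent standard Gaussian vectors, and let $y_t=\langle g_t,x\rangle$. Given a finite set $F$ and $\sigma>0$, define
$$W_t(f)=\exp\Big(-\frac1{2\sigma^2}\sum_{i\le t}(y_i-\langle g_i,f\rangle)^2\Big),\qquad W_t=\sum_{f\in F}W_t(f),\qquad \pi_t(f)=\frac{W_t(f)}{W_t}.$$
Start from $V_0=\{0\}$. At step $t$, with probability $p=\ell^{-1/2}$, draw $f\sim\pi_{t-1}$ and set $V_t=V_{t-1}+\mathbb Rf$. Otherwise set $V_t=V_{t-1}$. Then $\mathbb E\dim V_\ell\le\sqrt\ell$.

**Lemma 5.** Fix $R>0$ and $\varepsilon\in(0,1/2)$. Suppose $\|x\|\le R\sigma$ and $\operatorname{dist}(x,F)\le\sigma$. With probability $1-O_{R,\varepsilon}(\ell^{-1/2})$,
$$\operatorname{dist}(x,V_\ell)^2\le\sigma^2\exp\Big(\frac{2\log|F|}{\ell}+7\varepsilon\Big).$$

*Proof.* Scale so that $\sigma=1$.

*One step.* Fix a subspace $V$. Let $v=x-P_Vx$ and $U=\|v\|^2$. Let $\bar v=v/\|v\|$, or any unit vector if $v=0$. For $f\in F$, put
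$$a=x-f,\qquad \Delta=U-\operatorname{dist}(x,V+\mathbb Rf)^2,$$
$$\phi(f)=\mathbb E_g\exp\Big(\tfrac{1-\varepsilon}2\langle g,\bar v\rangle^2-\tfrac12\langle g,a\rangle^2\Big).$$
Gaussian integration gives
$$\phi(f)^{-2}=\det\big(I-(1-\varepsilon)\bar v\bar v^\top+aa^\top\big)=(1-\varepsilon)\langle a,\bar v\rangle^2+\varepsilon+\varepsilon\|a\|^2 .$$
Let $v'=x-P_{V+\mathbb Rf}\,x$. Then $\langle v',a\rangle=U-\Delta$ and $\|v-v'\|^2=\Delta$. Hence
$$U\le\sqrt U\,|\langle a,\bar v\rangle|+\Delta+\sqrt\Delta\,\|a\| .$$
By Cauchy–Schwarz,
$$U^2\le\Big(\frac U{1-\varepsilon}+\frac{\Delta^2+\Delta}{\varepsilon}\Big)\phi(f)^{-2}.$$
Therefore
$$\phi(f)\le\frac{1+\Delta/\varepsilon}{\sqrt{(1-\varepsilon)U}}\qquad\text{whenever }U\ge1. \tag{1}$$

*Summing the steps.* Put $U_t=\operatorname{dist}(x,V_t)^2$, which is nonincreasing in $t$. At step $t$, apply the definitions above with $V=V_{t-1}$. Let $\Phi_t$ and $\bar\Delta_t$ be the $\pi_{t-1}$-averages of $\phi$ and $\Delta$, and put $b_t=\langle g_t,\bar v\rangle$.

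Since $\bar v$ depends only on the past, the $b_t$ are independent $N(0,1)$ variables. Also $\mathbb E(U_{t-1}-U_t)=p\,\mathbb E\bar\Delta_t$, so
$$\mathbb E\sum_t\bar\Delta_t\le R^2\sqrt\ell .$$
Each factor of
$$M=\prod_{t\le\ell}\frac{e^{(1-\varepsilon)b_t^2/2}\,W_t}{\Phi_t\,W_{t-1}}$$
has conditional mean one, so $\mathbb EM=1$.

Choose $f_0\in F$ with $\|x-f_0\|\le1$. From $W_\ell/W_0\ge W_\ell(f_0)/|F|$ we get
$$-\sum_t\log\Phi_t\le\log|F|+\log M+\frac12\sum_t\langle g_t,x-f_0\rangle^2-\frac{1-\varepsilon}2\sum_tb_t^2 . \tag{2}$$
By Markov's and Chebyshev's inequalities, all of the following hold with probability $1-O(\ell^{-1/2})$:
$$\log M\le\frac{\varepsilon\ell}2,\qquad \sum_t\bar\Delta_t\le\frac{\varepsilon^2\ell}2,\qquad \sum_t\langle g_t,x-f_0\rangle^2\le(1+\varepsilon)\ell,\qquad \sum_tb_t^2\ge(1-\varepsilon)\ell .$$
If $U_\ell<1$, there is nothing to prove. Otherwise (1) gives, for every $t$,
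$$-\log\Phi_t\ge\tfrac12\log\big((1-\varepsilon)U_\ell\big)-\bar\Delta_t/\varepsilon .$$
Substituting into (2) gives $\log((1-\varepsilon)U_\ell)\le2\ell^{-1}\log|F|+5\varepsilon$. Finally, $-\log(1-\varepsilon)\le2\varepsilon$. ∎

### 2.2 Proof of Theorem 2

Identify $\mathbb R^n$ with a coordinate hyperplane of $\mathbb R^{n+1}$, and put $\tilde x=(x,\sqrt\alpha)$. Then $\sqrt m\,y_i=\langle g_i,\tilde x\rangle$, where the $g_i$ are independent standard Gaussians in $\mathbb R^{n+1}$. The decoder can compute $\langle g_i,f\rangle$ for every $f\in\mathbb R^n$. Moreover,
$$\operatorname{dist}(\tilde x,T)=s,\qquad \|\hat x-\tilde x\|^2=\|\hat x-x\|^2+\alpha .$$

We will choose $\varepsilon$ small, then $R$ large, then $\kappa$ small. Constants $c_i$ depend only on $h$ and $\varepsilon$. Terms $o(1)$ tend to zero with $\kappa$, uniformly in $T,x,\alpha$. Split the rows into three batches of size $m_0=\lceil\varepsilon m\rceil$ and a main batch of size $\ell\ge(1-4\varepsilon)m$.

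**Step 1: a crude estimate.** Let $B$ have the rows $g_i$ of the first batch. Let $x_1$ minimize $\|B(\tilde x-f)\|$ over $f\in T$, and let $x_0\in T$ be nearest to $x$. Then
$$\|B(x_1-x_0)\|\le2\|B(\tilde x-x_0)\| .$$
The vector $x_1-x_0$ lies in one of $N$ fixed subspaces of dimension at most $k+1$. Let $\lambda$ be the least singular value of $B/\sqrt{m_0}$ on these subspaces.

We use the Chen–Dongarra bound [HMT, Proposition A.3]. For a standard Gaussian $a\times b$ matrix with $a\ge b\ge2$, it gives
$$\mathbb P(\sigma_{\min}\le t)\le\Big(\frac{e\sqrt a\,t}{a-b+1}\Big)^{a-b+1}.$$
Since $k+2\le m_0/2$, a union bound yields
$$\mathbb P(\lambda\le u)\le(2e^{1+2h/\varepsilon}u)^{m_0/2}.$$
Thus $\mathbb E\lambda^{-8}\le c_1$ once $m_0\ge20$. Put $D=\|x_1-\tilde x\|$. Then
$$s\le D\le s+\frac{2\|B(\tilde x-x_0)\|}{\lambda\sqrt{m_0}},$$
and Cauchy–Schwarz gives $\mathbb ED^4\le c_2s^4$. Translate so that $x_1=0$.

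**Step 2: the scale.** Let $\tau^2$ be the average of $\langle g_i,\tilde x\rangle^2$ over the second batch. Given $D$, it is distributed as $D^2\chi^2_{m_0}/m_0$.

If $\tau=0$, output $x_1$. This settles the case $s=0$, so assume $s>0$. We have $\mathbb E\tau^4\le3c_2s^4$. Hence the event
$$E_1=\{D\le2\tau,\ \tau\le Rs\}$$
fails with probability at most $3c_2R^{-4}+o(1)$.

**Step 3: a small subspace.** Let $F\subset\mathbb R^n$ be an $(\varepsilon\tau/R)$-net of $\{f\in T:\|f\|\le4\tau\}$ with $|F|\le N(1+8R/\varepsilon)^k$. Run the procedure of §2.1 on the main batch once for each scale
$$\sigma_j=(1+\varepsilon)^j\tau/R\le8\tau,\qquad j\ge0 .$$
The number of scales depends only on $\varepsilon$ and $R$. Let $V\subset\mathbb R^n$ be the sum of the resulting subspaces.

On $E_1$ we have $\|x_0\|\le s+D\le4\tau$, so $\operatorname{dist}(\tilde x,F)\le(1+\varepsilon)s$. Also, some $\sigma_j$ lies in $[(1+\varepsilon)s,(1+\varepsilon)^2s]$, and this scale satisfies $\|\tilde x\|\le2R\sigma_j$.

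Apply Lemma 5 conditionally on the first two batches, and apply Markov's inequality to $\dim V$. We obtain an event $E_2\subset E_1$ with $\mathbb P(E_1\setminus E_2)=o(1)$, on which
$$\dim V\le m^{2/3},\qquad \operatorname{dist}(\tilde x,V)^2\le\Lambda s^2,\qquad \Lambda:=(1+\varepsilon)^4e^{2h/(1-4\varepsilon)+8\varepsilon}.$$

**Step 4: least squares.** Let $x_2$ be the least squares estimate in $V$ from the last batch. The residual $\langle g_i,\tilde x-P_V\tilde x\rangle$ is independent of $P_Vg_i$. On $E_2$, the formula for the mean of an inverse Wishart matrix therefore gives
$$\mathbb E\big[\|x_2-P_V\tilde x\|^2\mid\text{Steps 1–3}\big]=\operatorname{dist}(\tilde x,V)^2\frac{\dim V}{m_0-\dim V-1}=o(1)s^2 .$$
Output the projection $\hat x$ of $x_2$ onto the ball of radius $2\tau$ in $\mathbb R^n$.

On $E_2$ this ball contains $x$, so
$$\|\hat x-\tilde x\|^2\le\|x_2-\tilde x\|^2\le\Lambda s^2+\|x_2-P_V\tilde x\|^2 .$$
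Off $E_2$, use $\|\hat x-\tilde x\|\le2\tau+D$, the fourth moment bounds and Cauchy–Schwarz. Altogether,
$$\mathbb E\big(\|\hat x-\tilde x\|^2-e^{2h}s^2\big)_+\le\big(\Lambda-e^{2h}+c_3R^{-2}+o(1)\big)s^2 .$$
Choosing $\varepsilon$, $R$ and $\kappa$ in this order makes the right side at most $\gamma s^2$. ∎

### 2.3 Proof of Theorem 1(b)

For a Lipschitz generator, put $\beta=k/H=o(1)$ and let $T$ be a $\beta\nu$-net of the range. The volume bound allows
$$\log N\le k\log(1+2e^{H/k}/\beta)=(1+o(1))H .$$

For a ReLU network, each layer cuts each linear region into at most $\sum_{i\le k}\binom wi\le(ew/k)^k$ regions. So the range lies in a union $T$ of $N\le e^H$ flats of dimension at most $k$.

In both cases Theorem 2 eventually applies with $h=\log(1+\rho)/(2+\epsilon)$ and any fixed $\gamma$. Note that $e^{2h}<1+\rho$.

For (R), Markov's inequality gives $\|\hat x-x\|\le C\operatorname{dist}(x,T)$ except with probability $\gamma/(C^2-e^{2h})$. Eventually $C\beta\le1$, so (R) holds for small $\gamma$.

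For (N), we must normalize the matrix. Condition the Gaussian matrix $A$ on the event $\|A\|_F^2\le(1+\gamma)n$, which has probability at least $1-2/(\gamma^2m)$. Measure with $\sqrt n\,A/\|A\|_F$. By rescaling the data and adding noise, the decoder simulates measurements by $A$ at noise level $(1+\gamma)\alpha$. The risk is then at most
$$(1+\gamma)(e^{2h}+\gamma-1)\alpha+o(\alpha),$$
which is below $\rho\alpha$ for small $\gamma$. ∎

## 3. A hard code and its generators

The hard signals of [LS] consist of independent blocks, so a matrix can spend all its energy on some blocks and decode those. For the sharp constant we need a code that permits no partial decoding. It must also be computable by a network without wasting a constant fraction of $H$.

**Lemma 6.** For $\eta\in(0,1/2)$ there are constants $t,q_0,c$, with $c\ge1/\eta$, such that the following holds. Let $q\ge q_0$ be prime, let $K\ge1$, and suppose $H'=K\log q$ is large enough. Put $J=\lceil cH'\rceil$ and $n=2J$. There is a map $\xi:\{0,\dots,q-1\}^K\to\mathbb R^n$, with $\|\xi(u)\|^2=n$, that has these properties.

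1. For uniform $u$, the moments of $\xi(u)$ of order at most four equal those of $J$ independent uniform points on the circle of radius $\sqrt2$.
2. Every ball of squared radius $(1-\eta^2)n$ contains $\xi(u)$ for at most $2\eta^{-2}e^{2\eta H'}$ values of $u$.
3. The $j$-th pair of coordinates is a function of a linear form $\ell_j(u)$ with values in $\{0,1,\dots,t^2q\}$.

*Proof.* Put $\mu=\eta^2/2$ and $c=24/\mu^2$. Choose an integer $t\ge10$ with $(1-\eta)^t+1/t\le\mu/2$, and choose $q_0>\max\{t^2,2^{1/\eta}\}$.

Pick $I_{ji}\in\{1,\dots,K\}$, $c_{ji}\in\{1,\dots,t\}$ and $\beta_j\in\{1,\dots,q-1\}$, all independently and uniformly. Define
$$\ell_j(u)=\sum_{i=1}^tc_{ji}u_{I_{ji}},\qquad \theta_j(u)=\frac{2\pi\beta_j\ell_j(u)}q,\qquad \xi(u)=\sqrt2\,\big(\cos\theta_j(u),\sin\theta_j(u)\big)_{j\le J}.$$
Property 3 is immediate. We show that each of the other two holds with probability tending to one as $H'\to\infty$.

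*Property 1.* Let $a_j\in\mathbb F_q^K$ be the coefficient vector of $\beta_j\ell_j$. Since $q>t^2$, its support is exactly $\{I_{j1},\dots,I_{jt}\}$. So $a_j$ takes any given value with probability at most
$$\min\{(q-1)^{-1},(t/K)^t\}\le(q-1)^{-1/2}(t/K)^5 .$$
The same bound holds for $\mathbb P(\sum_j\omega_ja_j=0)$, for each nonzero $\omega\in\mathbb Z^J$ with $\|\omega\|_1\le4$.

There are $O(K^4\log^4q)$ such $\omega$. So the probability that any of these relations holds is
$$O\Big(\frac{\log^4q}{K\sqrt q}\Big)=O(1/H').$$
If none holds, then $\mathbb E_u\,e^{\mathrm i\langle\omega,\theta(u)\rangle}=0$ for all these $\omega$, exactly as for independent uniform angles. This gives property 1.

*Property 2.* Call $u,u'$ *far* if they differ in more than $\eta K$ places. For a far pair, some $I_{ji}$ hits a differing place except with probability $(1-\eta)^t$. Given a hit, $\ell_j(u)\equiv\ell_j(u')\pmod q$ has probability at most $1/t$. When the residues differ, the mean of $\cos(\theta_j(u)-\theta_j(u'))$ over $\beta_j$ is $-1/(q-1)$. So the overall mean of this cosine is at most $\mu/2$.

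By Hoeffding's inequality and a union bound,
$$\langle\xi(u),\xi(u')\rangle\le\mu n\quad\text{for all far pairs},$$
except with probability $e^{2H'-J\mu^2/8}\le e^{-H'}$.

Now suppose $\|\xi(u)-v\|^2\le(1-\eta^2)n$. Then $v\ne0$ and
$$2\langle v,\xi(u)\rangle\ge\|v\|^2+\eta^2n\ge2\eta\sqrt n\,\|v\| .$$
If $u^1,\dots,u^b$ are pairwise far and all satisfy this, then
$$b^2\eta^2n\le\Big\|\sum_i\xi(u^i)\Big\|^2\le bn+b^2\mu n .$$
Hence $b\le2/\eta^2$. Take a maximal such family. Every $u$ with $\xi(u)$ in the ball is within Hamming distance $\eta K$ of a member. Each of these Hamming balls has at most $2^Kq^{\eta K}\le e^{2\eta H'}$ elements. ∎

The next lemma is a form of the standard bit extraction technique [BMM]. A related multiscale encoding appears in [LS].

**Lemma 7.** Let $M\ge2$, $Q\ge1$ and $d'\ge0$ be integers. Consider the inputs
$$z_i=u_{i,0}+Q\sum_{l=1}^{d'}u_{i,l}M^{l-1},\qquad i\le k,$$
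with integer digits $0\le u_{i,0}<Q$ and $0\le u_{i,l}<M$. Fix $n'$ real quantities, each a function of a single digit $u_{i,l}$ with $l\ge1$. A network with $d'$ hidden layers of width $2kM+n'$ and affine output computes these quantities and all the $u_{i,0}$ on these inputs.

*Proof.* For integers $z$ and $a$,
$$\mathbf 1\{z\ge a\}=(z-a+1)_+-(z-a)_+ .$$
For each input, use $2(M-1)$ neurons for the thresholds of its leading digit and one neuron to copy the input. Every function of the leading digit is affine in these neurons. So is the remainder after that digit is removed.

Repeat on the remainder in the next layer. Each quantity already computed is carried forward by one neuron per layer, after adding a constant that makes it nonnegative. ∎

**Lemma 8.** Fix $\eta$ and let $P>0$, with $P=O(\nu^2)$ in the Lipschitz classes. In each regime there is eventually a code as in Lemma 6, with $H'=(1+o(1))H$, and a generator in the class whose range contains every $\sqrt{P/n}\,\xi(u)$.

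*Proof. Lipschitz classes.* By a volume comparison, the domain contains $e^{H-O(k)}$ points at mutual distance at least $2\sqrt P/L$. Take $K=1$ and a prime $q$ between half this number and this number. Map $q$ of the points to the scaled codewords. This map is $L$-Lipschitz, and Kirszbraun's theorem extends it with the same constant.

*ReLU class.* Apply Lemma 7 with $Q=q$, $M=q^b$ and $d'=d-1$. The first $d-1$ hidden layers then make all
$$K=k\big((d-1)b+1\big)$$
base-$q$ digits of the input available as affine functions. These layers have width at most $2kq^b+K$.

The last hidden layer consists of the $Jt^2q$ neurons $(\ell_j(u)-i)_+$, for $j\le J$ and $0\le i<t^2q$. By property 3 and linear interpolation, $\xi(u)$ is affine in them.

It remains to choose $q$ and $b$. Put $v=w/k$, which tends to infinity. By passing to subsequences, we may assume that $d\to\infty$ or that $d$ is constant.

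- If $d\to\infty$, fix a prime $q\ge q_0$ and take $b=\lfloor\log_q(v/4)\rfloor$. Then $H'\sim kd\log v\sim H$. The two widths are at most $w/2+O(H)$ and $O(H)$, and $H=o(w)$.
- If $d$ is constant, take $b=1$ and a prime $q\in[v/\log^2v,\ 2v/\log^2v]$. Then $H'=kd\log q\sim H$. Both widths are $O(kq\log q)=o(w)$. ∎

## 4. The lower bound

We use the information density method for strong converses (see [PPV]).

**Lemma 9.** Fix $S>0$ and $\eta$. Let $\xi=\xi(u)$ be the code of Lemma 6, with $u$ uniform. Let $Y=\Gamma\xi+Z$, where $\Gamma\in\mathbb R^{m\times n}$ and
$$\|\Gamma\|_F^2\le mS,\qquad \tfrac m2\log(1+S)\le(1-3\eta)H' .$$
Then, uniformly over $\Gamma$ and over estimators $\hat\xi(Y)$,
$$\mathbb P\big(\|\hat\xi-\xi\|^2\le(1-\eta^2)n\big)=O(1/H').$$

*Proof.* Let $\Sigma=I+\Gamma\Gamma^\top$. The log-likelihood ratio of the law of $Y$ given $u$, against $N(0,\Sigma)$, is
$$\iota=\tfrac12\log\det\Sigma+\tfrac12Y^\top\Sigma^{-1}Y-\tfrac12\|Z\|^2 .$$
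By property 1, $\mathbb EYY^\top=\Sigma$. With the AM–GM inequality this gives
$$\mathbb E\iota=\tfrac12\log\det\Sigma\le\tfrac m2\log(1+S).$$

To bound the variance, write $Y^\top\Sigma^{-1}Y=\zeta^\top\Pi\zeta$, where $\zeta=(\xi,Z)$ and
$$\Pi=[\Gamma\ \ I]^\top\Sigma^{-1}[\Gamma\ \ I].$$
The matrix $\Pi$ is an orthogonal projection of rank $m$. By property 1, we may compute the variance as if $\zeta$ had independent, centered, isotropic blocks $\zeta_j$. Each block is a point on the circle of radius $\sqrt2$ or a standard normal scalar. In both cases $\operatorname{Var}(\zeta_j^\top\Pi_{jj}\zeta_j)\le2\|\Pi_{jj}\|_F^2$. Thus
$$\operatorname{Var}(\zeta^\top\Pi\zeta)=\sum_j\operatorname{Var}(\zeta_j^\top\Pi_{jj}\zeta_j)+2\sum_{i\ne j}\|\Pi_{ij}\|_F^2\le2m .$$
It follows that $\operatorname{Var}\iota\le2m=O(H')$. Chebyshev's inequality gives
$$\mathbb P\big(\iota>(1-5\eta/2)H'\big)=O(1/H').$$

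If $Y\sim N(0,\Sigma)$ were independent of $u$, property 2 would bound the success probability by $2\eta^{-2}e^{-(1-2\eta)H'}$. By a change of measure, the true success probability is at most
$$O(1/H')+2\eta^{-2}e^{-\eta H'/2}.\qquad∎$$

### Proof of Theorem 1(a)

Choose $S>\rho$ such that
$$(1-\epsilon)\log(1+S)\le(1-\epsilon/2)\log(1+\rho).$$
Then choose $\eta\le\epsilon/8$ so small that, with $\vartheta=2\eta/\log(1+S)$,
$$\Big(\sqrt{S(1-\eta^2)}-\sqrt\vartheta\Big)_+^2-\vartheta>\rho . \tag{3}$$
We use Lemma 8 with a value of $P$ specified below, and put $X=\sqrt{P/n}\,\xi(u)$ with $u$ uniform. Eventually, every $m\le(1-\epsilon)m_*$ satisfies
$$\tfrac m2\log(1+S)\le(1-\epsilon/2)H\le(1-3\eta)H',\qquad m/n\le\vartheta .$$
Condition on $A$ and on all other randomness of the scheme. The bounds below are uniform in this conditioning.

**Criterion (N).** Take $P=S\alpha$ and $x=X$. Then $\sqrt{m/\alpha}\,y=\Gamma\xi+Z$, where $\Gamma=\sqrt{mS/n}\,A$ has $\|\Gamma\|_F^2=mS$. By Lemma 9 and (3),
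$$\mathbb E\|\hat x-X\|^2\ge(1-o(1))(1-\eta^2)S\alpha>\rho\alpha .$$
So (N) fails.

**Criterion (R).** Following Price and Woodruff [PW], we let a Gaussian tail act as channel noise. Let $b$ be a large constant multiple of $\delta$, or let $b=1$ if $\delta=0$. Take $P=Sb^2$ and $x=X+g$, where $g\sim N(0,b^2I_n/n)$ is independent of $X$.

We may assume that $A$ has orthonormal rows, since only its row space matters. Then $(\sqrt n/b)\,y=\sqrt S\,A\xi+Z$ with $Z$ standard Gaussian. By Lemma 9,
$$\|\hat x-X\|^2>(1-\eta^2)Sb^2$$
with probability $1-o(1)$.

Write $g=g_1+g_2$, with $g_1$ in the row space of $A$ and $g_2$ in its kernel. Put $a=\hat x-X-g_1$, which is independent of $g_2$. With probability $1-o(1)$,
$$\|g_1\|^2\le(\vartheta+o(1))b^2,\qquad \|g\|^2=(1+o(1))b^2,\qquad |\langle a,g_2\rangle|\le n^{-1/4}b\|a\| .$$
On these events, (3) gives
$$\|\hat x-x\|^2=\|a-g_2\|^2\ge(1-o(1))\|a\|^2+(1-\vartheta-o(1))b^2\ge(C+c')^2b^2,$$
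where $c'>0$ does not depend on $b$. On the other hand,
$$\operatorname{dist}(x,\operatorname{Range}G)\le\|g\|=(1+o(1))b .$$
Take $b\ge2\delta/c'$. Then the guarantee in (R) holds with probability $o(1)$ on average over $x$. So (R) fails for some fixed $x$. ∎

## 5. Proof of Theorem 3

**Upper bound.** Apply Theorem 2, with small $h$ and $\gamma$ depending on $\rho$, either to $T=\mathbb R^n$ or to the union of flats in §2.3. Since $k\le H$, a large constant multiple of $\min\{n,H\}$ rows suffices. Normalize the matrix as in §2.3.

**Lower bound.** We first show that $m\ge k':=\min\{k,n\}$. A network can output the whole positive orthant of $\mathbb R^{k'}$. For $X$ uniform on $[0,R]^{k'}$, the Gaussian capacity bound gives $I(X;y\mid A)\le m\log R+O(1)$ as $R\to\infty$. Bounded mean squared error forces $I(X;y\mid A)\ge k'\log R-O(1)$. Hence $m\ge k'$, and we may assume $n\ge32k$.

Define the positive integers
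$$b=\Big\lfloor\min\Big\{\log_2\frac w{4k},\frac n{2k}\Big\}\Big\rfloor,\qquad d'=\min\Big\{d,\Big\lfloor\frac n{2kb}\Big\rfloor\Big\},\qquad B=kd'b,$$
$$p=\Big\lfloor\min\Big\{\frac n{2B},\frac{2^b-1}b\Big\}\Big\rfloor,\qquad n'=pB\le n/2 .$$
We need two estimates.

- $B\ge\min\{n,H\}/4$. If $b=\lfloor n/(2k)\rfloor$ or $d'<d$, then $B\ge n/4$. Otherwise $B=kd\lfloor\log_2(w/4k)\rfloor\ge H/3$, because $w\ge32k$.
- $n'\ge n/32$. We have $n'\ge\frac12\min\{n/2,\ k(2^b-1)\}$, and either possible value of $b$ gives $k(2^b-1)\ge n/16$.

Take $kd'$ independent uniform digits in the field $\mathbb F_{2^b}$, and let $\omega$ be a primitive element. For each digit $u$, output the $pb$ numbers
$$a\,(-1)^{\operatorname{Tr}(\omega^ju)},\qquad 0\le j<pb,$$
where $a^2=10\rho\alpha/n'$. Set the other $n-n'$ coordinates to zero, and call the resulting vector $X$. By Lemma 7, a network with $d'$ hidden layers of width $2k2^b+n'\le w$ generates all values of $X$. Any remaining layers copy the output.

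The characters used for one digit are distinct and nontrivial. So $X$ is centered and has covariance at most $a^2I$. Since $\|A\|_F^2=n$,
$$I(X;y\mid A)\le\tfrac m2\log(1+a^2n/\alpha)\le\tfrac m2\log(1+320\rho).$$

Any $b$ consecutive powers of $\omega$ form a basis over $\mathbb F_2$. Hence the $n'$ active coordinates split into $p$ groups, each uniform on $\{\pm a\}^B$.

If the risk is at most $\rho\alpha=n'a^2/10$, then some group has mean squared error at most $Ba^2/10$. A wrong sign costs at least $a^2$. So the signs in this group are recovered with average error probability at most $1/10$. By Fano's inequality,
$$I(X;y\mid A)\ge B\big(\log2-h_2(1/10)\big)\ge B/3,$$
where $h_2$ is the binary entropy. Therefore
$$m\ge\frac{\min\{n,H\}}{6\log(1+320\rho)} .\qquad∎$$

## 6. Proof of Theorem 4

Scale so that $\alpha=1$. Fix $\gamma\in(0,1)$ with $(1-\gamma)^3(1+\epsilon)>1$. We have $m\ge2(1+\epsilon)H/\rho$. Take $T$, $N$ and $\beta$ from §2.3. For $x$ in the range, let $\bar x$ be a nearest point of $T$, so that $\|x-\bar x\|\le\beta$.

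**The matrix.** We claim that, for small $\rho$, some matrix $A$ with $\|A\|_F^2=n$ satisfies
$$\|A(f-f')\|\ge(1-\gamma)\|f-f'\|\quad(f,f'\in T),\qquad \sup_{x\in\operatorname{Range}G}\|A(x-\bar x)\|=O(\beta). \tag{4}$$
Draw $A$ with independent $N(0,1/m)$ entries.

The differences $f-f'$ lie in at most $N^2$ subspaces of dimension at most $2k+1$. On each of them, the least singular value of $A$ is at least $1-\sqrt{(2k+1)/m}-\gamma/2$, except with probability $e^{-m\gamma^2/8}$. For small $\rho$, a union bound gives the first property with probability $1-o(1)$.

The second property is trivial for ReLU networks. For Lipschitz generators we use chaining, as in [BJPD]. Take $2^{-i}\beta$-nets $T_i$ of the range, with $T_0=T$ and $\log|T_i|\le(1+o(1))H+ik$. For a fixed vector $v$,
$$\mathbb P\big(\|Av\|>(2+i)\|v\|\big)\le e^{-m(1+i)^2/2}.$$
So, with probability $1-o(1)$, we have $\|Av\|\le(2+i)\|v\|$ for all $i$ and all $v\in T_{i+1}-T_i$. The vector $x-\bar x$ is a sum of such vectors, the $i$-th of norm at most $2^{1-i}\beta$. This gives the second property.

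Finally, rescale $A$ by a factor $1+o(1)$ so that $\|A\|_F^2=n$. This proves the claim.

**Estimating $Ax$.** Let $X$ have any finitely supported prior on the range. Let $J$ index a flat of $T$ containing $\bar X$, and put $Y_t=\sqrt t\,AX+Z$. Our observation is equivalent to $Y_m$. Projecting onto the image of flat $J$ shows that
$$\operatorname{mmse}(AX\mid Y_t,J)\le k/t+O(\beta^2).$$
The I-MMSE identity [GSV] states that $\frac{d}{dt}I(X;Y_t)=\frac12\operatorname{mmse}(AX\mid Y_t)$. We apply it with and without conditioning on $J$. Since the mmse is nonincreasing in $t$ and $0\le I(J;Y_t)\le\log N$,
$$\frac{(1-\gamma)m}2\operatorname{mmse}(AX\mid Y_m)\le I(X;Y_m)-I(X;Y_{\gamma m})\le\log N+\frac k2\log\frac1\gamma+O(m\beta^2).$$
In a Gaussian location model with squared loss, the minimax theorem says that the minimax risk is the supremum of the Bayes risks over finitely supported priors. So some estimator $\hat\theta(y)$ satisfies, uniformly on the range,
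$$\mathbb E\|\hat\theta-Ax\|^2\le\frac{2H}{(1-\gamma)m}+o(1).$$

**Estimating $x$.** By (4) and Kirszbraun's theorem, the map $Af\mapsto f$ on $A(T)$ extends to a $(1-\gamma)^{-1}$-Lipschitz map $\Psi:\mathbb R^m\to\mathbb R^n$. The estimate $\hat x=\Psi(\hat\theta)$ satisfies
$$\|\hat x-x\|\le(1-\gamma)^{-1}\|\hat\theta-Ax\|+O(\beta).$$
Its risk is at most $2H/((1-\gamma)^3m)+o(1)$, which is eventually below $\rho$. ∎
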